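\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\def\P{\mathbb P} \def\E{\mathbb E} \def\Z{\mathbb Z}
\def\ep{\varepsilon} \def\ph{\varphi} \def\iy{\infty}
\def\tr{{\rm tr}\,} \def\noi{\medskip\noindent} \def\qed{\hfill$\Box$\medskip}
\def\KA{K_{\rm Airy}}
\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\begin{center}{\Large\bf Uniform Asymptotics in ASEP with Step Initial Condition}\end{center}

\begin{abstract}
Tracy and Widom proved that in the asymmetric simple exclusion process with step initial condition the position of the $m$th particle has limiting distribution $F_2$, when the jump rates are fixed and $m$ is proportional to the time $t$. We replace the limit by an expansion with explicit terms of orders $t^{-2/3}$ and $t^{-1}$, and with an error bound of order $t^{-4/3}$ whose dependence on all parameters is explicit. This gives the exact rate of convergence. It also extends the limit theorem to both edges of the rarefaction fan and to every asymmetry above the scale of the KPZ equation. The proof rests on a comparison valid at all times: the $m$th ASEP particle lies stochastically between the TASEP particles with labels $m-\chi$ and $m$, where $\chi$ is an explicit independent random variable.
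\end{abstract}

\begin{center}{\bf I. Introduction}\end{center}

The main theorem of Tracy and Widom \cite{TW} says that a particle in the asymmetric simple exclusion process (ASEP) with step initial condition has the limiting distribution $F_2$ of random matrix theory \cite{TW1}. It is proved for fixed jump rates and for particles in the interior of the rarefaction fan, and it has no error term. In this paper we remove these three limitations.

The particles live on $\Z$. Each attempts jumps to the right at rate $p$ and to the left at rate $q=1-p$, and jumps to occupied sites are suppressed. We write $x_m(t)$ for the position at time $t$ of the particle that starts at $m=1,2,\ldots$. Throughout,
\[0\le p<q,\qquad \gamma=q-p,\qquad \tau=p/q,\qquad (y)_k=\prod_{i=0}^{k-1}(1-y\tau^i).\]
For TASEP, the case $p=0$, we write $x_m^0(t)$, and we set $x_m^0(t)=-\iy$ when $m\le0$.

There are three results. The first places ASEP between two versions of TASEP, the second shows that one of these bounds is very accurate, and the third is the expansion.

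Our starting point is a formula of Borodin and Olshanski \cite{BO}. Let $N_x$ be the number of particles at sites $\le x$ at time $t/\gamma$, so that $x_m(t/\gamma)\le x$ exactly when $N_x\ge m$. Suppose $\nu=-x\ge0$. Let $Z=\{z_1<z_2<\cdots\}$ be the determinantal point process on $\{0,1,2,\ldots\}$ with kernel
\be K(j,k)=\left(\frac{j!\,k!}{(j+\nu)!\,(k+\nu)!}\right)^{1/2}\int_t^\iy L_j^\nu(u)\,L_k^\nu(u)\,u^\nu e^{-u}\,du,\label{K}\ee
where the $L_j^\nu$ are the Laguerre polynomials. This kernel is an orthogonal projection of infinite rank, so $Z$ is almost surely infinite. It does not depend on $\tau$. The formula is\footnote{In the introduction to the arXiv version of \cite{BO} the product on the left is printed as starting from $i=1$. With $N_x$ as defined here it starts from $i=0$, as the case $t=0$ shows.}
\be\E\,\frac1{(-\lambda\tau^{N_x})_\iy}=\E\prod_{z\in Z}\frac1{1+\lambda\tau^z}\qquad(0<\tau<1,\ \lambda\ge0).\label{BO}\ee

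Let $\chi$ be a random variable, independent of the TASEP, with
\[\P(\chi=k)=(\tau)_\iy\,\frac{\tau^k}{(\tau)_k},\qquad k=0,1,2,\ldots.\]

\noi{\bf Theorem 1}. For all $m\ge1$, $x\in\Z$ and $t>0$ the probability $\P(x_m(t/\gamma)\le x)$ is a nondecreasing function of $\tau\in[0,1)$, and
\[\P\left(x^0_m(t)\le x\right)\le\P\left(x_m(t/\gamma)\le x\right)\le\P\left(x^0_{m-\chi}(t)\le x\right).\]

Taking complements and keeping only the event $\chi=0$ gives
\[(\tau)_\iy\,\P(x_m^0(t)>x)\le\P(x_m(t/\gamma)>x)\le\P(x_m^0(t)>x).\]
So these tails for ASEP and TASEP agree up to a constant factor for all $m$, $x$ and $t$.\footnote{Das and Zhu \cite{DZ} proved that for the current through the origin they have the same large deviation rate function. Theorem 1 of \cite{TW} shows that the constant $(\tau)_\iy$ is best possible.}

\noi{\bf Theorem 2}. There is an absolute constant $C$ such that for all $p<q$, $m\ge1$, $t>0$ and integers $x<m$,
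\[0\le\P\left(x^0_{m-\chi}(t)\le x\right)-\P\left(x_m(t/\gamma)\le x\right)\le\frac{C}{\gamma^4\,\min(m,\,m-x)^{4/3}}.\]

For the main result we need the first three cumulants of $\chi$,
\[\kappa_1=\sum_{l=1}^\iy\frac{\tau^l}{1-\tau^l},\qquad
\kappa_2=\sum_{l=1}^\iy\frac{\tau^l}{(1-\tau^l)^2},\qquad
\kappa_3=\sum_{l=1}^\iy\frac{\tau^l(1+\tau^l)}{(1-\tau^l)^3}.\]
We use the constants of \cite{TW}, except that $m$ is replaced by $m-\kappa_1$:
\[\sigma=\frac{m-\kappa_1}t,\qquad c_1=-1+2\sqrt\sigma,\qquad c_2=\sigma^{-1/6}(1-\sqrt\sigma)^{2/3}.\]
The small parameters are
\[\ep=\left(t\,\sigma\,(1-\sqrt\sigma)^2\right)^{-1/3},\qquad\delta=\ep/\gamma.\]

\noi{\bf Theorem 3}. Assume $0\le p<q$ and $0<\sigma<1$. For $x\in\Z$ set $s=(x-c_1t)/(c_2t^{1/3})$. Then
\begin{align*}
\P\left(x_m(t/\gamma)\le x\right)=F_2(s)
&+\ep^2\,\frac{3+6\sqrt\sigma-\sigma}{60}\,s^2F_2'(s)\\
&+\ep^2\left(\frac{\kappa_2}2-\frac{3-4\sqrt\sigma+4\sigma}{40}\right)F_2''(s)\\
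&+\ep^3\,\frac{\kappa_3}6\,F_2'''(s)+O(\delta^4),
\end{align*}
where the constant in the error term is independent of $p$, $m$, $t$ and $x$.

\noi{\bf Corollary}. There is an absolute constant $C$ such that when $\delta\le1/C$,
\[C^{-1}\delta^2\le\sup_{x\in\Z}\big|\P(x_m(t/\gamma)\le x)-F_2(s)\big|\le C\delta^2.\]
In particular $(x_m(t/\gamma)-c_1t)/(c_2t^{1/3})$ has limiting distribution $F_2$ whenever $p,m,t$ vary in such a way that $0<\sigma<1$ and
\[\gamma^3\,t\,\sigma\,(1-\sqrt\sigma)^2\to\iy.\]

For fixed $p$ and $\sigma$ in a compact subset of $(0,1)$ the limit is Theorem 3 of \cite{TW}. For fixed $p$ we now need only $m\to\iy$ and $\sqrt t-\sqrt m\to\iy$, however slowly. For $\sigma$ in a compact set we need only $\gamma\gg T^{-1/4}$, where $T=t/\gamma$ is the actual time. That condition cannot be weakened, for when $\gamma$ has order $T^{-1/4}$ one gets instead the crossover distribution of the KPZ equation \cite{ACQ,SS}.

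The closest earlier result on corrections that we know is that of Ferrari and Frings \cite{FF}. They found, for fixed $p$ and $\sigma$, that the correction of order $t^{-1/3}$ is a deterministic shift involving the series $\kappa_1$, and that it leaves an error $O(t^{-2/3})$. For $p=0$ the problem is one about the largest eigenvalue of a Laguerre ensemble, and there Bornemann \cite{B} obtained expansions to higher order. For $p>0$ the terms in $\ep^2$ and $\ep^3$, the uniformity, and Theorems 1 and 2 appear to be new.\footnote{In another direction, the limit theorem of \cite{TW} has been extended to joint distributions and general initial conditions \cite{QS,ACH}. Those results are for fixed $p$ and give no rate. We consider only one-point distributions and step initial condition.}

The main point in the proofs is that (\ref{BO}) can be inverted by a {\it positive} kernel: there is a rule for sampling $N_x$ from $Z$. The result equals $z_1+\chi$ unless other points of $Z$ come close to $z_1$, which level repulsion makes unlikely. The rule is a discrete analogue of an identity of Gorin and Sodin \cite{GS}, who wrote the solution of the stochastic heat equation at a point as a sum over the Airy point process with independent exponential weights.\footnote{The same variable $\chi$ occurs, in a different role, in the relation between $q$-Whittaker and periodic Schur measures found by Imamura, Mucciconi and Sasamoto \cite{IMS}.}

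\begin{center}{\bf II. Preliminaries}\end{center}

All constants implied by $O$ are absolute, and ``small'' means smaller than a suitable absolute constant. Each integration over a complex contour carries a factor $1/2\pi i$. We write $\|\cdot\|_1$ for the trace norm. Note that $1-\tau\ge\gamma$, so $\tau\le e^{-\gamma}$.

Set $n=m-x$. The number of holes to the right of $x$ is $N_x-x$, and after the reflection $y\to1-y$ the holes perform the same process as the particles. Hence $N_x-x$ has the distribution of $N_{-x}$. It follows that $\P(x_m(t/\gamma)\le m-n)$ equals 1 when $n\le0$, and is symmetric in $m$ and $n$ when both are positive. We write
\[\Lambda(m,n;t)=\P(x^0_m(t)\le m-n).\]
This is symmetric in $m,n\in\Z$, and
\be\P(x^0_{m-\chi}(t)\le x)=\E\,\Lambda(m-\chi,\,n-\chi;\,t).\label{mix}\ee
So in Theorems 1 and 2 we may assume $1\le m\le n$. We do so through Section IV, and then $\nu=n-m$.

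Johansson \cite{Jo} showed that $\Lambda(m,n;t)$ is the probability of $(0,t)^m$ under the density on $(0,\iy)^m$ proportional to $\prod_{i<j}(u_i-u_j)^2\prod_iu_i^\nu e^{-u_i}$. By Andr\'eief's identity this says that
\be\Lambda(m,n;t)=\det\big(\delta_{jk}-K(j,k)\big)_{0\le j,k<m}=\P(z_1\ge m).\label{z1}\ee

We shall use the following inequality several times.

\noi{\bf Proposition 1}. If $M$ and $B$ are trace class and $0\le M\le I$, then
\[|\det(I-M-B)|\le\exp\left(\|B\|_1-\tr M\right).\]

\noi{\bf Proof}. In dimension $d$, apply $y\le e^{y-1}$ to the singular values of $I-M-B$. Their sum is at most $\|I-M\|_1+\|B\|_1=d-\tr M+\|B\|_1$. The general case follows by compressing to finite-dimensional subspaces and taking a limit.\qed

Next we write $K$ in a form in which estimates are uniform in the ratio $n/m$.\footnote{Contour integral representations of this kind for the Laguerre ensemble are standard. See, for example, \cite{BBP}.} Define
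\be h=(m^{-1/2}+n^{-1/2})^{2/3},\qquad a=(mh)^{-1/2},\qquad b=(nh)^{-1/2},\label{hab}\ee
\be S=\frac{t-(\sqrt m+\sqrt n)^2}{(\sqrt m+\sqrt n)^{4/3}\,(mn)^{-1/6}}.\label{S}\ee
Then $a+b=h$ and $t=\frac h{ab}\left(\frac1{ab}+S\right)$. We assume in the rest of this section that $h$ is small. Let
\[\psi(\zeta)=n\log(1+b\zeta)-m\log(1-a\zeta)-\frac\zeta{ab},\qquad\rho(\zeta)=\frac{1+b\zeta}{1-a\zeta}.\]
We have $\psi(0)=0$ and
\be\psi'(\zeta)=\frac{\zeta^2}{(1-a\zeta)(1+b\zeta)}.\label{psi'}\ee
Let $\Gamma$ be the circle with center $1/a$ passing through $1$, described clockwise. For integers $l\ge-m$ set
\[A(v)=\int_\Gamma e^{\psi(\zeta)-v\zeta}\,d\zeta,\qquad
\ph_l(v)=\int_\Gamma e^{\psi(\zeta)-v\zeta}\,\frac{\rho(\zeta)^l}{1-a\zeta}\,d\zeta.\]
A tilde indicates that $(m,a)$ and $(n,b)$ have been interchanged, so that $\tilde\psi(\zeta)=-\psi(-\zeta)$. Denote by $H(f)$ the operator on $L^2(0,\iy)$ with kernel $f(S+u+u')$, and set
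\[J=H(A)\,H(\tilde A).\]

\noi{\bf Proposition 2}. Up to conjugation by a diagonal matrix,
\be K(m+l,\,m+l')=h\int_S^\iy\ph_l(v)\,\tilde\ph_{l'}(v)\,dv.\label{Kphi}\ee
Moreover $\Lambda(m,n;t)=\det(I-J)$ and $\sum_{j<m}K(j,j)=\tr J$.

\noi{\bf Proof}. Rodrigues' formula and the power series for $L_k^\nu$ give
\[(-1)^je^{-u}L_j^\nu(u)=\int\frac{e^{-uz}\,z^{j+\nu}}{(1-z)^{j+1}}\,dz,\qquad
\frac{(-1)^k\,k!}{(k+\nu)!}\,u^\nu L_k^\nu(u)=\int\frac{e^{uw}(1-w)^k}{w^{k+\nu+1}}\,dw,\]
where $z$ goes clockwise around 1 and $w$ counterclockwise around 0. Take $j=m+l$, $k=m+l'$ and substitute
\[z=\frac ah(1+b\zeta),\qquad w=\frac ah(1-b\zeta'),\qquad u=\frac h{ab}\Big(\frac1{ab}+v\Big).\]
The product of the two integrals with $du$ becomes $(a/b)^{l-l'}\,h\,\ph_l(v)\,\tilde\ph_{l'}(v)\,dv$. This gives (\ref{Kphi}).

It follows that the matrix $(K(j,k))_{j,k<m}$ has the same trace and Fredholm determinant as the kernel $h\sum_{l=-m}^{-1}\ph_l(v)\tilde\ph_l(v')$ on $(S,\iy)$. Since
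\[\rho(\zeta)\tilde\rho(\zeta')-1=\frac{h\,(\zeta+\zeta')}{(1-a\zeta)(1-b\zeta')},\]
that kernel equals
\[\int_{\tilde\Gamma}\int_\Gamma e^{\psi(\zeta)+\tilde\psi(\zeta')-v\zeta-v'\zeta'}\;\frac{1-(\rho(\zeta)\tilde\rho(\zeta'))^{-m}}{\zeta+\zeta'}\,d\zeta\,d\zeta'.\]
The second term of the numerator contributes zero, because $e^\psi\rho^{-m}$ is entire and $-\zeta'$ is outside $\Gamma$. As ${\rm Re}\,(\zeta+\zeta')\ge2$, what remains is $\int_0^\iy A(v+u)\tilde A(u+v')\,du$. After translation by $S$ this is the kernel of $J$. Now use (\ref{z1}).\qed

The proofs of the next two propositions do not use $m\le n$, so they apply also with tildes.

\noi{\bf Proposition 3}. For $\zeta\in\Gamma$ and $v\ge-h^{-1/2}$,
\[|e^{\psi(\zeta)-v\zeta}|\le2\,e^{-v}\,e^{-|\zeta-1|^2/2}.\]

\noi{\bf Proof}. On $\Gamma$ we have $|1-a\zeta|=1-a$, and therefore
\be{\rm Re}\,\zeta=1+\frac{a\,|\zeta-1|^2}{2(1-a)},\qquad|1+b\zeta|^2=(1+b)^2+\frac{bh}{1-a}\,|\zeta-1|^2.\label{circle}\ee
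Using $\log(1+y)\le y$ and $nbh=1/b$ we get
\[{\rm Re}\,\psi(\zeta)-\psi(1)\le\frac{|\zeta-1|^2}{2b(1-a)}\left(\frac1{(1+b)^2}-1\right)=-\frac{(2+b)\,|\zeta-1|^2}{2(1-a)(1+b)^2}.\]
The right side is $-(1+O(h))|\zeta-1|^2$. Also $\psi(1)=1/3+O(h)$ by (\ref{psi'}), and $-v\,{\rm Re}\,\zeta\le-v+h^{1/2}|\zeta-1|^2$ by (\ref{circle}).\qed

Arc length on $\Gamma$ measured from 1 is at most $\frac\pi2|\zeta-1|$. So for fixed $k$ the integral of $|\zeta|^ke^{-|\zeta-1|^2/4}$ with respect to arc length is bounded independently of $a$.

By (\ref{psi'}), when $|\zeta|<1/h$,
\[\psi(\zeta)=\frac{\zeta^3}3+\sum_{k=1}^\iy\frac{d_k\,\zeta^{k+3}}{k+3},\qquad d_k=\sum_{i+j=k}a^i(-b)^j.\]
We have $|d_k|\le h^k$ and $\tilde d_k=(-1)^kd_k$. Define polynomials $P_k$ and functions $A_k$ by
\be\exp\left(\sum_{k=1}^\iy\lambda^k\,\frac{d_k\,\zeta^{k+3}}{k+3}\right)=\sum_{k=0}^\iy\lambda^kP_k(\zeta),\qquad
A_k(v)=\int_{1-i\iy}^{1+i\iy}e^{\zeta^3/3-v\zeta}P_k(\zeta)\,d\zeta.\label{Pk}\ee
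Then $A_0={\rm Ai}$ and $\tilde A_k=(-1)^kA_k$. For $k\le3$ and real $v$ we have $A_k(v)=O(h^ke^{-v})$.

\noi{\bf Proposition 4}. For $v\ge-h^{-1/2}$,
\[A(v)=\sum_{k=0}^3A_k(v)+O(h^4e^{-v}),\qquad\tilde A(v)=\sum_{k=0}^3(-1)^kA_k(v)+O(h^4e^{-v}).\]

\noi{\bf Proof}. It is enough to prove the first formula. By Proposition 3 we may replace $\Gamma$ by its arc $|\zeta|\le h^{-1/5}$. If $|\zeta|\ge1$ and $|\lambda|\le(2h|\zeta|^4)^{-1}$, the exponent in (\ref{Pk}) has absolute value at most $1/4$. On the arc this radius is at least 2. So there $|e^{\zeta^3/3}|\le2|e^{\psi(\zeta)}|$, and Cauchy's inequalities in $\lambda$ give
\[e^{\psi(\zeta)}=e^{\zeta^3/3}\sum_{k=0}^3P_k(\zeta)+O\left(h^4|\zeta|^{16}\,|e^{\psi(\zeta)}|\right).\]
By Proposition 3 the error contributes $O(h^4e^{-v})$ to $A(v)$.

For the main term, extend the arc by vertical half-lines from its endpoints. On these ${\rm Re}\,\zeta\ge1$ and ${\rm Re}\,\zeta=1+O(h^{3/5})$ by (\ref{circle}), so $e^{\zeta^3/3-v\zeta}=O(e^{-v-({\rm Im}\,\zeta)^2})$. Since $|{\rm Im}\,\zeta|\ge h^{-1/5}/2$ there, the half-lines contribute $O(h^4e^{-v})$. The extended contour can be deformed to the line ${\rm Re}\,\zeta=1$.\qed

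The operator $\KA=H({\rm Ai})^2$ is the Airy kernel on $(S,\iy)$, translated to $(0,\iy)$. We use the following standard facts. First, $0\le\KA\le I$ and $\det(I-\KA)=F_2(S)$. Second,
\[\Theta(S):=\tr\KA=\int_S^\iy(v-S)\,{\rm Ai}(v)^2\,dv\sim\frac2{3\pi}|S|^{3/2}\qquad(S\to-\iy),\]
so that $e^{-kS-\Theta(S)}$ is bounded on the real line for each $k\ge0$. Third, by the Painlev\'e~II representation \cite{TW1}, $F_2'$ and all its derivatives decay faster than any exponential at $\pm\iy$.

If $|f(v)|\le e^{-v}$ for $v\ge S$ then $H(f)$ has Hilbert-Schmidt norm at most $e^{-S}$. Set
\[S_0=\tfrac14\log h.\]
For $S\ge S_0$ Proposition 4 gives $\|J-\KA\|_1=O(he^{-2S})=O(1)$. Hence, by Proposition~2,
\be\sum_{j<m}K(j,j)=\Theta(S)+O(1)\qquad(S\ge S_0).\label{trace}\ee
Proposition 1 gives $\Lambda(m,n;t)=O(e^{-\Theta(S)})$ in the same range. Applying this at $S=S_0$ and using that $\Lambda$ increases with $t$, we get
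\be\Lambda(m,n;t)=O(h^4)\qquad(S\le S_0).\label{left}\ee

\begin{center}{\bf III. Proof of Theorem 1}\end{center}

The sampling rule comes from the following identity.

\noi{\bf Lemma 1}. For $1\le l\le\iy$ and $y\ge0$ we have $\P(\chi<l)=(\tau^l)_\iy$ and
\[\E\left[\frac1{(-y\tau^\chi)_\iy}\ \Big|\ \chi<l\right]=\frac1{1+y}\cdot\frac1{(-y\tau^l)_\iy}.\]

\noi{\bf Proof}. We have
\[\sum_{k=0}^{l-1}\frac{\tau^k}{(\tau)_k}\,(-y)_k=\frac{(-y\tau)_{l-1}}{(\tau)_{l-1}}.\]
Indeed, this holds for $l=1$, and when $l$ increases by one the right side increases by
\[\frac{(-y\tau)_{l-1}}{(\tau)_l}\left[(1+y\tau^l)-(1-\tau^l)\right]=\frac{\tau^l}{(\tau)_l}\,(-y)_l.\]
The case $y=0$ gives $\P(\chi<l)$. Dividing the identity by that case gives $\E[(-y)_\chi\,|\,\chi<l]=(-y\tau)_{l-1}$. Now divide by $(-y)_\iy$. The case $l=\iy$ follows by taking a limit.\qed

For $U\in(0,1)$ let $\chi(l,U)$ be the least $k$ with $\P(\chi\le k\,|\,\chi<l)\ge U$. If $U$ is uniformly distributed this has the distribution of $\chi$ conditioned on $\chi<l$. It is nondecreasing in $l$. It is also nondecreasing in $\tau$. The reason is that the ratio $\P(\chi=k)/\P(\chi=k-1)=\tau/(1-\tau^k)$ increases with $\tau$ and for $k<l$ is unchanged by the conditioning, and a monotone likelihood ratio implies stochastic order.

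Let $U_1,U_2,\ldots$ be uniformly distributed, independent of each other and of $Z$. For each $k$ set $y_{k+1}^{(k)}=\iy$ and
\[y_i^{(k)}=z_i+\chi\big(y_{i+1}^{(k)}-z_i,\,U_i\big),\qquad i=k,k-1,\ldots,1.\]
This makes sense because $y_{i+1}^{(k)}\ge z_{i+1}>z_i$. By downward induction on $i$, the integer $y_i^{(k)}$ is nonincreasing in $k$ and nondecreasing in $\tau$. So it has a constant value $y_i$ for all large $k$, and $y_i$ is nondecreasing in $\tau$. We have
\be y_1=z_1+\chi(y_2-z_1,\,U_1),\label{y1}\ee
and $U_1$ is independent of $(Z,y_2)$.

\noi{\bf Lemma 2}. The variable $y_1$ has the distribution of $N_x$. If $\tau>0$ then
\be\E[\tau^{y_2}\,|\,Z]=(1-\tau)\sum_{j\ge2}\tau^{z_j}.\label{y2}\ee

\noi{\bf Proof}. When $\tau=0$ we have $y_1=z_1$ and the statement is (\ref{z1}). Suppose $\tau>0$ and $\lambda\ge0$. Lemma 1, with $y=\lambda\tau^{z_i}$ and $l=y_{i+1}^{(k)}-z_i$, gives
\[\E\left[\frac1{(-\lambda\tau^{y_i^{(k)}})_\iy}\ \Big|\ Z,\,y_{i+1}^{(k)}\right]=\frac1{1+\lambda\tau^{z_i}}\cdot\frac1{(-\lambda\tau^{y_{i+1}^{(k)}})_\iy}.\]
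Iterate this and let $k\to\iy$. By bounded convergence,
\be\E\left[\frac1{(-\lambda\tau^{y_i})_\iy}\ \Big|\ Z\right]=\prod_{j\ge i}\frac1{1+\lambda\tau^{z_j}}.\label{yi}\ee
Now use Euler's expansion $1/(y)_\iy=\sum_ky^k/(\tau)_k$. Comparing (\ref{yi}) for $i=1$ with (\ref{BO}) shows that the bounded variables $\tau^{y_1}$ and $\tau^{N_x}$ have the same moments, and so the same distribution. The coefficient of $\lambda$ in (\ref{yi}) for $i=2$ gives (\ref{y2}).\qed

\noi{\bf Proof of Theorem 1}. By Lemma 2, $\P(x_m(t/\gamma)\le x)=\P(y_1\ge m)$, and this is nondecreasing in $\tau$. We may take $\chi=\chi(\iy,U_1)$, which is independent of $Z$. Then (\ref{y1}) gives
\[z_1\le y_1\le z_1+\chi.\]
By (\ref{z1}), $\P(z_1\ge m)=\P(x_m^0(t)\le x)$ and $\P(z_1+\chi\ge m)=\P(x^0_{m-\chi}(t)\le x)$.\qed

\begin{center}{\bf IV. Proof of Theorem 2}\end{center}

We may assume $\tau>0$. The difference to be estimated is the expectation of
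\[D(Z)=\P(y_1<m\,|\,Z)-\P(z_1+\chi<m\,|\,Z),\]
which vanishes when $z_1\ge m$. The first lemma shows that $D(Z)$ is small unless $z_1$ lies in a window of length about $1/\gamma$ and $z_2$ is within about $1/\gamma$ of $z_1$. Set
\[u=\frac{\tau^{m-z_1}}{1-\tau},\qquad W=\sum_{i\ge2}\tau^{(z_i-z_1)/2}.\]

\noi{\bf Lemma 3}. If $z_1<m$ then $D(Z)\le u$ and $D(Z)\le2\,W\min(u^{1/2},u^{-1})$.

\noi{\bf Proof}. Put $k=m-z_1$, $l=y_2-z_1$ and $v=\tau^l/(1-\tau)$. By (\ref{y1}), $D(Z)$ is the average over $l$, given $Z$, of
\[D_l=\P(\chi<k\,|\,\chi<l)-\P(\chi<k),\]
where in these probabilities $k$ and $l$ are held fixed. Lemma 1 gives $\P(\chi\ge k)\le u$ and $\P(\chi\ge l)\le v$. If $l\le k$ then $u\le v$ and $D_l=\P(\chi\ge k)\le u$. If $l>k$ then $v<u$ and
\[D_l=\P(\chi\ge l)\,\P(\chi<k\,|\,\chi<l)\le v\prod_{i=k}^{l-1}(1-\tau^i)\le v\,e^{v-u}.\]
So in both cases $D_l\le\min(u,v)$. We also have $D_l\le2v/u$. This is trivial if $v>u/2$, and otherwise $D_l\le ve^{-u/2}\le2v/u$.

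By (\ref{y2}) the average of $v$ is $w=\sum_{i\ge2}\tau^{z_i-z_1}$. Hence $D(Z)\le\min(u,\,w,\,2w/u)$. To finish, use $\min(u,w)\le(uw)^{1/2}$ and the fact that both $w$ and $w^{1/2}$ are at most $W$.\qed

The second lemma expresses level repulsion. It holds for all $t>0$.

\noi{\bf Lemma 4}. If $h$ in (\ref{hab}) is small, then for all $l\ge1$
\[\P(z_1=m,\ m+l\in Z)=O\left(h^4\,l^2\,e^{4hl}\right).\]

\noi{\bf Proof}. If $l>h^{-3/2}$ then $h^4l^2e^{4hl}\ge1$ and there is nothing to prove. If $S\le S_0$ the estimate follows from (\ref{z1}) and (\ref{left}). So assume $l\le h^{-3/2}$ and $S\ge S_0$.

On $\Gamma$ we have $|\rho-1|=h|\zeta|/(1-a)$, and $0\le\log|\rho|\le2h+h^2|\zeta-1|^2$ by (\ref{circle}). Therefore
\[|\rho^l-1|\le l\,|\rho-1|\,|\rho|^l\le2hl\,e^{2hl}\,|\zeta|\,e^{h^{1/2}|\zeta-1|^2}.\]
Proposition 3 now gives, for $v\ge S$,
\[\ph_0(v)=O(e^{-v}),\qquad\ph_l(v)-\ph_0(v)=O(hl\,e^{2hl}e^{-v}),\]
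and the same with tildes. The probability that $m$ and $m+l$ both belong to $Z$ is a $2\times2$ principal minor of (\ref{Kphi}). Subtract its first row from its second, and then its first column from its second. This gives
\be\P(m,\,m+l\in Z)=O\left(h^4\,l^2\,e^{4hl}\,e^{-4S}\right).\label{two}\ee

We may assume this probability is positive. Write the restriction of $K$ to $\{0,\ldots,m-1\}\cup\{m,m+l\}$ in blocks $K_{ij}$, $i,j=1,2$. By Schur's determinant formula, conditionally on $m,\,m+l\in Z$ the points of $Z$ below $m$ form a determinantal process with kernel $K_{11}-B$, where $B=K_{12}K_{22}^{-1}K_{21}$. Since $0\le K\le I$ we have $0\le B\le K_{11}\le I$. As $B$ has rank at most two, $\|B\|_1\le2$. By Proposition 1 and (\ref{trace}), the conditional probability that there is no point below $m$ is
\[\det(I-K_{11}+B)\le e^{2-\tr K_{11}}=O(e^{-\Theta(S)}).\]
Multiply by (\ref{two}) and recall that $e^{-4S-\Theta(S)}$ is bounded.\qed

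\noi{\bf Proof of Theorem 2}. We must show that $\E\,D(Z)=O(\gamma^{-4}m^{-4/3})$. We may assume that $\gamma m^{1/3}$ is large, since $D(Z)\le1$.

If $z_1<m/2$ then by Lemma 3
\[D(Z)\le\gamma^{-1}e^{-\gamma m/2}=O(\gamma^{-4}m^{-3}).\]

For $m/2\le j<m$ apply Lemma 4 with $(m,n)$ replaced by $(j,\,j+\nu)$, which does not change $Z$. The corresponding $h$ is at most $(4/j)^{1/3}\le2m^{-1/3}$. So it is small, and $4h\le\gamma/4$. Hence
\[\E\,[W;\,z_1=j]=\sum_{l\ge1}\tau^{l/2}\,\P(z_1=j,\ j+l\in Z)=O\Big(m^{-4/3}\sum_{l\ge1}l^2e^{-\gamma l/4}\Big)=O(\gamma^{-3}m^{-4/3}).\]
As $z_1=j$ varies, $u$ runs through a geometric progression with ratio $1/\tau$. So the sum over $j$ of $\min(u^{1/2},u^{-1})$ is at most
\[\frac1{1-\tau^{1/2}}+\frac1{1-\tau}\le\frac3\gamma.\]
The theorem follows from the second bound of Lemma 3.\qed

\begin{center}{\bf V. Proof of Theorem 3}\end{center}

By Theorem 2 and (\ref{mix}) it remains to expand $\Lambda$ and to average over $\chi$. For bounded ratios of $m$ and $n$, and $S$ bounded below, the next lemma is contained in Bornemann's results \cite{B}. We need it for all ratios and all $S$, so we give a proof. We write $F$ for $F_2$.

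\noi{\bf Lemma 5}. In the notation of (\ref{hab}) and (\ref{S}), for small $h$ and all $t>0$,
\[\Lambda(m,n;t)=F(S)+\frac{a^2-6ab+b^2}{20}\,S^2F'(S)-\frac{3a^2+2ab+3b^2}{40}\,F''(S)+O(h^4).\]

\noi{\bf Proof}. By symmetry we may take $m\le n$. If $S\le S_0$ every term is $O(h^4)$, by (\ref{left}) and the decay of $F$ and its derivatives. So assume $S\ge S_0$, and set $\beta=\min(1,e^{2S})\ge h^{1/2}$. Define
\[J(\lambda)=H\Big(\sum_{k=0}^3\lambda^kA_k\Big)\,H\Big(\sum_{k=0}^3(-\lambda)^kA_k\Big),\qquad\Delta(\lambda)=\det(I-J(\lambda)).\]
The function $\Delta$ is entire and $\Delta(0)=F(S)$. It is even, because $\lambda\to-\lambda$ interchanges the two factors.

For $|\lambda|\le\beta/h$ we have $\|J(\lambda)-\KA\|_1=O(\beta e^{-2S})=O(1)$, so $\Delta(\lambda)=O(e^{-\Theta(S)})$ by Proposition 1. Cauchy's inequalities give
\[\Delta(1)=F(S)+\tfrac12\Delta''(0)+O\left(h^4\beta^{-4}e^{-\Theta(S)}\right).\]
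Proposition 4 gives $\|J-J(1)\|_1=O(h^4e^{-2S})$. So in the same way the function $\det(I-J(1)-\lambda(J-J(1)))$ is $O(e^{-\Theta(S)})$ for $|\lambda|\le\beta/h^4$. Comparing its values at 0 and 1 we get
\[\det(I-J)=\Delta(1)+O\left(h^4\beta^{-1}e^{-\Theta(S)}\right).\]
Both error terms are $O(h^4)$.

It remains to compute $\frac12\Delta''(0)$. We do this by integration by parts.\footnote{The identities below are of the kind known as loop equations or Virasoro constraints. For their use with the Airy kernel see \cite{ASV}.} Let $\zeta_1,\ldots,\zeta_k$ run upward on the line with real part $1$, and $\omega_1,\ldots,\omega_k$ upward on the line with real part $-1$. Put $\pi_l=\sum_i(\zeta_i^l-\omega_i^l)$, so that $\pi_0=0$. For a polynomial $g$ in the $\pi_l$ define
\[\langle g\rangle=\sum_{k=0}^\iy\frac{(-1)^k}{k!^2}\int\!\cdots\!\int g\;e^{\pi_3/3-S\pi_1}\,\det\Big(\frac1{\zeta_i-\omega_j}\Big)^2\,\prod_id\zeta_i\,d\omega_i.\]
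The exponential has Gaussian decay in each variable, and the squared determinant is at most $k^k$ in absolute value by Hadamard's inequality. So the series converges absolutely, and the termwise operations that follow are justified.

In the Fredholm expansion of $\Delta(\lambda)$ insert the integrals (\ref{Pk}), with $\zeta=-\omega$ in the second factor. Integrating over the real variables by Andr\'eief's identity produces the two Cauchy determinants, and we find that as $\lambda\to0$
\[\Delta(\lambda)=\Big\langle1+\lambda\,\frac{d_1\pi_4}4+\lambda^2\Big(\frac{d_1^2\,\pi_4^2}{32}+\frac{d_2\,\pi_5}5\Big)\Big\rangle+o(\lambda^2).\]
In particular $\langle1\rangle=F(S)$, and so $\langle\pi_1\rangle=-F'$ and $\langle\pi_1^2\rangle=F''$.

For $l\ge-1$ let $V_l=\sum_i(\zeta_i^{l+1}\partial_{\zeta_i}+\omega_i^{l+1}\partial_{\omega_i})$. Then $V_l\,\pi_j=j\,\pi_{j+l}$. By the product formula for the Cauchy determinant,
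\[V_l\log\det\Big(\frac1{\zeta_i-\omega_j}\Big)^2+{\rm div}\,V_l=\sum_{j=0}^l\pi_j\,\pi_{l-j}.\]
(When the right side is multiplied out, the terms with two different variables come from the determinant and the others from the divergence.) Integration by parts therefore gives
\[\Big\langle\Big(\pi_{l+3}-S\pi_{l+1}+\sum_{j=0}^l\pi_j\pi_{l-j}\Big)\,g+V_l\,g\Big\rangle=0.\]
Take $(l,g)=(0,1),\ (2,1),\ (-1,\pi_4),\ (1,\pi_4)$ in turn. We obtain
\begin{align*}
\langle\pi_3\rangle&=S\langle\pi_1\rangle=-SF',\\
\langle\pi_5\rangle&=S\langle\pi_3\rangle-\langle\pi_1^2\rangle=-S^2F'-F'',\\
\langle\pi_2\pi_4\rangle&=-4\langle\pi_3\rangle=4SF',\\
\langle\pi_4^2\rangle&=S\langle\pi_2\pi_4\rangle-4\langle\pi_5\rangle=8S^2F'+4F''.
\end{align*}
Since $d_1=a-b$ and $d_2=a^2-ab+b^2$,
\[\tfrac12\Delta''(0)=\frac{(a-b)^2}8\,(2S^2F'+F'')-\frac{a^2-ab+b^2}5\,(S^2F'+F''),\]
which is the stated correction.\qed

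\noi{\bf Lemma 6}. The cumulants $\kappa_k$ of $\chi$ are as given in the introduction for $k=1,2,3$, and $\kappa_k=O(\gamma^{-k})$ for $k=2,3,4$.

\noi{\bf Proof}. By Euler's expansion $\E\,z^\chi=\prod_{l\ge1}(1-\tau^l)/(1-\tau^lz)$. So $\chi$ is a sum of independent geometric variables with ratios $y=\tau^l$. Their first four cumulants are
\[\frac y{1-y},\qquad\frac y{(1-y)^2},\qquad\frac{y(1+y)}{(1-y)^3},\qquad\frac{y(1+4y+y^2)}{(1-y)^4}.\]
The arithmetic-geometric mean inequality gives $1-\tau^l\ge\gamma\,l\,\tau^{(l-1)/2}$, so $y/(1-y)^2\le(\gamma l)^{-2}$. Use this and $1-y\ge\gamma$, and sum over $l$.\qed

\noi{\bf Proof of Theorem 3}. By Lemma 6 the explicit terms in the theorem are $O(1+\delta^3)$, so we may assume that $\delta$ is small. Note that $\ep\le\delta$. Set
\[r=\sqrt\sigma,\qquad Y=\ep\,(\chi-\kappa_1).\]
By Lemma 6,
\be\E\,Y=0,\qquad\E\,Y^2=\ep^2\kappa_2,\qquad\E\,Y^3=\ep^3\kappa_3,\qquad\E\,Y^4=\ep^4(\kappa_4+3\kappa_2^2)=O(\delta^4).\label{Y}\ee
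We have $c_2t^{1/3}=1/(r\ep)$ and $r^2(1-r)^2t=\ep^{-3}$. From these, with $n=m-x$,
\be m-\chi=r^2t\,(1-\xi),\qquad n-\chi=(1-r)^2t\,(1-\eta),\label{mn}\ee
where
\[\xi=\ep^2(1-r)^2\,Y,\qquad\eta=\ep^2(rs+r^2Y).\]

Suppose first that $|s|\le\delta^{-1/2}$. Then $m\ge r^2t\ge\ep^{-3}$ and $n\ge(1-r)^2t\,(1-\ep^2rs)\ge\ep^{-3}/2$. So Theorem 2 and (\ref{mix}) give
\be\P(x_m(t/\gamma)\le x)=\E\,\Lambda(m-\chi,\,n-\chi;\,t)+O(\delta^4).\label{avg}\ee

Consider the event $|Y|\le1$. There $\xi$ and $\eta$ are $O(\ep^2(1+|s|))$, and so are small. Let $h,a,b,S$ now be the quantities (\ref{hab}), (\ref{S}) for the pair (\ref{mn}). Then $h,a,b$ equal $\ep,\ (1-r)\ep,\ r\ep$, respectively, up to factors $1+O(\ep^2(1+|s|))$. To find $S$, put $R=r\sqrt{1-\xi}+(1-r)\sqrt{1-\eta}$. Then
\[1-R^2=r\xi+(1-r)\eta+r(1-r)\big(\sqrt{1-\xi}-\sqrt{1-\eta}\,\big)^2,\]
and $r\xi+(1-r)\eta=r(1-r)\,\ep^2(s+Y)$. Hence, exactly,
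\[S=\Big[s+Y+\ep^{-2}\big(\sqrt{1-\xi}-\sqrt{1-\eta}\,\big)^2\Big]\,R^{-4/3}\,(1-\xi)^{1/6}(1-\eta)^{1/6}.\]
Expanding in $\xi$ and $\eta$ gives, uniformly in $r$,
\[S=s+Y+\ep^2Q(s,Y)+O\left(\ep^4(1+|s|)^3\right),\]
where
\[\ep^2Q(s,Y)=\frac{(\xi-\eta)^2}{4\ep^2}+(s+Y)\Big(\frac23\big(r\xi+(1-r)\eta\big)-\frac{\xi+\eta}6\Big).\]
Thus $Q$ is a quadratic form in $s,Y$ whose coefficients are polynomials in $r$, and
\[Q(s,0)=\Big(\frac r2-\frac{5r^2}{12}\Big)s^2.\]

Set
\[G(s)=\frac{1-8r(1-r)}{20}\,s^2F'(s)-\frac{3-4r(1-r)}{40}\,F''(s).\]
We apply Lemma 5 and Taylor's theorem. Since $|S-s|\le2$, all powers of $1+|s|$ in the errors are absorbed by the decay of the derivatives of $F$. The result is
\[\Lambda(m-\chi,\,n-\chi;\,t)=F(s+Y)+\ep^2\big[Q(s,Y)\,F'(s+Y)+G(s+Y)\big]+O(\ep^4).\]
Expand this in $Y$, and use $\ep^2Y^2\le\ep^4+Y^4$. With a nonrandom $G_1(s)=O(1)$ we get
\begin{align*}
\Lambda(m-\chi,\,n-\chi;\,t)={}&\sum_{k=0}^3F^{(k)}(s)\,\frac{Y^k}{k!}+\ep^2\big[Q(s,0)\,F'(s)+G(s)\big]\\
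&+\ep^2\,Y\,G_1(s)+O(\ep^4+Y^4).
\end{align*}
This holds also when $|Y|>1$, for then every term is $O(Y^4)$. Take expectations and use (\ref{Y}) and (\ref{avg}). Since
\[\frac r2-\frac{5r^2}{12}+\frac{1-8r(1-r)}{20}=\frac{3+6r-r^2}{60},\]
we obtain the theorem for $|s|\le\delta^{-1/2}$.

When $|s|\ge\delta^{-1/2}-1$ the sum of the explicit terms in the theorem is $O(\delta^4)$ for negative $s$ and $1+O(\delta^4)$ for positive $s$. The values of $s$ that correspond to integers $x$ have spacing $r\ep<1$, so there is one of each sign with $\delta^{-1/2}-1\le|s|\le\delta^{-1/2}$. At these two values the probability is $O(\delta^4)$ and $1+O(\delta^4)$, respectively, by what we have proved. By monotonicity in $x$ the same holds beyond them. This gives the theorem for $|s|>\delta^{-1/2}$.\qed

\noi{\bf Proof of the Corollary}. By Theorem 3 and Lemma 6,
\[\P(x_m(t/\gamma)\le x)-F(s)=\ep^2\big(\alpha_1\,s^2F'(s)+\alpha_2\,F''(s)\big)+O(\delta^3),\]
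where $\frac1{20}\le\alpha_1\le\frac2{15}$ and $|\alpha_2-\kappa_2/2|\le\frac3{40}$. We have $\kappa_2=O(\gamma^{-2})$ and $\kappa_2\ge\tau/(1-\tau)^2=(\gamma^{-2}-1)/4$. So $\alpha_1+|\alpha_2|$ lies between two positive constants times $\gamma^{-2}$. This gives the upper bound.

The functions $s^2F'$ and $F''$ are linearly independent, since the first has positive integral while the second is nonzero and has integral zero. So the supremum over all real $s$ of $|\alpha_1s^2F'+\alpha_2F''|$ is at least a positive constant times $\alpha_1+|\alpha_2|$. Both functions have bounded derivatives and our values of $s$ have spacing at most $\delta$, so for small $\delta$ the same is true of the supremum over these values. This gives the lower bound. The limit theorem follows from the upper bound and the fact that the spacing tends to zero.\qed

\end{document}
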